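\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Negative Norms in the Gauge-Invariant Sector of\\
Massive Non-Abelian Gauge Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the massive non-Abelian gauge theory quantized under the
Lorentz condition (the Curci-Ferrari model in the Landau gauge) cannot be made
unitary by keeping only the states created by gauge-invariant fields. In
perturbation theory, every local gauge-invariant field with a nontrivial free
limit creates states of negative norm at order $g^2$. Beyond perturbation
theory we assume only that the operator product expansion holds in its usual,
asymptotically free form. The Schwinger functions of $F^2$, of $F\tilde F$ and
of the energy-momentum tensor then each violate reflection positivity for every
nonzero mass, whatever the spectrum and the condensates may be. Under this
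assumption, neither confinement nor bound states can restore unitarity.\\
PACS: 11.15.-q, 11.10.Jj, 12.38.Aw
\end{abstract}

\maketitle

It is a recurring expectation that the negative-norm states of the massive
Yang-Mills theory without Higgs bosons may be harmless, because confinement
could remove them from the spectrum. We show in this letter that they cannot be
removed as long as the theory keeps its asymptotically free short-distance
behaviour. The theory in question was derived by Su \cite{su} from the
Hamiltonian path integral, with the Lorentz condition as a constraint, and was
announced there to be both renormalizable and unitary. Its Euclidean Lagrangian
is
\begin{equation}
{\cal L}=\tfrac14F_{\mu\nu}\cdot F_{\mu\nu}+\tfrac12m^2A_\mu\cdot A_\mu
-A_\mu\cdot\partial_\mu b+\partial_\mu\bar c\cdot D_\mu c ,
\label{L}
\end{equation}
where $D_\mu=\partial_\mu+gA_\mu\times$ and the multiplier $b$ is integrated
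along the imaginary axis. We take $m^2>0$ and a compact simple gauge algebra of
dimension $n$, with $f^{acd}f^{bcd}=C_A\delta^{ab}$, and we write
$h=g^2C_A/16\pi^2$.

Eq.~(\ref{L}) is the Landau-gauge case of the Curci-Ferrari model, which is
known to be renormalizable \cite{cf,deboer}. Against its unitarity, Ojima
\cite{ojima} and de Boer {\it et al.} \cite{deboer} found BRST-invariant
asymptotic states of negative norm, and the perturbative $S$-matrix of the
vector bosons is not unitary \cite{cf,kondo}. Dudal {\it et al.} \cite{dudal}
found a negative spectral function for a ghost-dependent invariant operator of
the Abelian model. These results do not close the question. The Abelian model
has the same negative-norm states and becomes unitary once they are discarded.
In the non-Abelian case the vector bosons need not be asymptotic particles, and
Ref.~\cite{deboer} notes that its argument may fail at strong coupling or in
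the presence of bound states. Kondo {\it et al.} \cite{kondo} accordingly
proposed that ghost-antighost bound states restore unitarity.
Refs.~\cite{tw,review} raise the possibility of a smaller physical space, for
instance one without coloured states. We shall obtain two results which exclude
these possibilities. Result (I) is perturbative. Result (II), the main one,
makes no reference to asymptotic states and rests on one hypothesis, (H), which
is stated below.

However a physical space is defined, it must contain the vacuum and the states
which the observables create from it. We therefore test one Hermitian tensor
field $O$ at a time. If $O$ acts in a space with nonnegative metric and energy,
its Wightman functions are positive and its Schwinger functions obey
\cite{os}
\begin{equation}
\langle(\Theta B)\,B\rangle\ge0 .
\label{RP}
\end{equation}
Here $B$ is any sum or integral of products of components of $O$ at distinct
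points with $x_4>0$. The antilinear map $\Theta$ reverses $x_4$ and supplies a
minus sign for each index $4$. The pseudoscalar $F\tilde F$ is regarded as the
tensor $F_{[\mu\nu}\cdot F_{\rho\sigma]}$. Dimensional regularization and
minimal subtraction are used throughout.

At $g=0$ the Lagrangian is diagonalized by the Proca field
$U_\mu=A_\mu-\partial_\mu b/m^2$ \cite{ojima}. Apart from a factor
$\delta^{ab}$, the propagators are
\begin{equation}
m^2\langle U_\mu U_\nu\rangle=P_{\mu\nu}\equiv
(m^2\delta_{\mu\nu}-\partial_\mu\partial_\nu)\Delta_m ,\qquad
\langle bb\rangle=-m^2\Delta_0 ,\qquad
\langle c\bar c\rangle=\Delta_0 ,
\label{prop}
\end{equation}
where $\Delta_m$ is the scalar propagator of mass $m$. Our first result is the
following.

(I) {\it Let $O$ be a Hermitian gauge-invariant polynomial in $F_{\mu\nu}$ and
its covariant derivatives. Suppose that its limit $O_0$ at $g=0$ creates from
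the vacuum some state other than the vacuum. Then there is a test function
$\varphi$ for which}
\begin{equation}
\Psi=\int d^4x\,d^4y\,\varphi(x,y)\,O(x)O(y)|0\rangle ,\qquad
\langle\Psi|\Psi\rangle=-Cg^2+O(g^3),\quad C>0 .
\label{I}
\end{equation}

To prove it, put $\omega=b/m^2$ and write $A$ as the gauge transform of a new
field $U$ by the group element generated by $\omega$,
\begin{equation}
A_\mu=U_\mu+\partial_\mu\omega
+g\,(U_\mu+\tfrac12\partial_\mu\omega)\times\omega+O(g^2).
\end{equation}
The Jacobian is one, and $O(A)=O(U)$. Eq.~(\ref{L}) becomes
\begin{equation}
{\cal L}=\tfrac14F(U)^2+\tfrac12m^2U^2
-\tfrac12m^2\partial_\mu\omega\cdot D_\mu(U)\omega
+\partial_\mu\bar c\cdot D_\mu(U)c+\dots
\end{equation}
The omitted terms are the vertex
$g\,\partial_\mu\bar c\cdot(\partial_\mu\omega\times c)$ and vertices of order
$g^2$ or higher which contain massless fields. In Green's functions of $U$,
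through order $g^2$, they give only vanishing tadpoles and vacuum graphs. The
subtractions needed by $O$ at orders $g^0$ and $g$ are polynomials in $U$,
because no one-particle irreducible graph of these orders with an insertion of
$O$ has an external massless line. Those of order $g^2$ are contracted with
free $U$ fields only.

Through order $g^2$ there are thus two kinds of graphs. Those of the first kind
contain only $U$ lines. Those of the second kind are free graphs of $O_0$ with
a massless loop inserted in one line. Only the transverse part of this loop
matters, since $O_0$ depends on the curl of $U$. For transverse $U$, the fields
$\omega$ and $c$ have the same operator ${\cal M}=-\partial_\mu D_\mu(U)$, and
together they give $(\det{\cal M})^{1/2}$. This half determinant is familiar
from the early work on massive Yang-Mills fields \cite{half}. It yields the
self-energy
\begin{equation}
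\Pi(p^2)=\frac{g^2C_A}{2}\left[\int\frac{d^4l}{(2\pi)^4}
\frac{l_\mu l_\nu}{l^2(l+p)^2}\right]_{\rm transverse}
=\frac{h}{24}\,p^2\ln p^2+\text{polynomial}.
\end{equation}
The correction $-\Pi/(p^2+m^2)^2$ to the propagator therefore contains spin-one
states of squared mass $\tau\ne m^2$ with the weight
\begin{equation}
\chi(\tau)=-\frac{h}{24}\,\frac{\tau}{(\tau-m^2)^2}<0 .
\label{chi}
\end{equation}

Pass to Minkowski space and choose $\varphi$ so that the total momentum $K$ of
$\Psi$ lies in a compact part of the region $K^0>0$, $m^2<K^2<4m^2$. The norm
is a sum of graphs cut between the two pairs of operators, with the cut lines
on shell and of positive energy \cite{wightman}. A cut through $U$ lines alone
has $K^2=0$, $K^2=m^2$ or $K^2\ge4m^2$, and does not contribute. The cut must
therefore pass through the massless loop. It must also cross exactly one $U$
line, since colour conservation requires one and the bound on $K^2$ forbids
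two. Hence
\begin{equation}
\langle\Psi|\Psi\rangle=\int_0^{m^2}\!d\tau\,\chi(\tau)
\sum\int d\tilde p\,d\tilde k\,
\Big|\int d^4x\,d^4y\,\varphi\,{\cal A}\Big|^2+O(g^3).
\label{norm}
\end{equation}
Here $d\tilde p$ and $d\tilde k$ are the invariant measures on the shells
$p^2=m^2$ and $k^2=\tau$, and the sum is over colours and polarizations. Let
$O_k$ denote the variation of $O_0$ under
$\delta U^a_\mu=\xi^a_{\mu\nu}\partial^\nu e^{ikx}$. Constant antisymmetric
tensors $\xi$ give all the polarizations. With $O_{kp}$ the second variation,
Wick's theorem gives
\begin{equation}
{\cal A}(x,0)=\langle O_0(x)O_{kp}(0)\rangle+\langle O_p(x)O_k(0)\rangle
+\langle O_k(x)O_p(0)\rangle+\langle O_{kp}(x)O_0(0)\rangle .
\label{amp}
\end{equation}

It remains to show that ${\cal A}$ does not vanish identically in the allowed
region. Fix a spacelike $x$. The four terms of Eq.~(\ref{amp}) are polynomials
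in $k$ and $p$, multiplied by $1$, $e^{ipx}$, $e^{ikx}$ and $e^{i(k+p)x}$
respectively. If their sum vanished in the allowed region, it would vanish by
analyticity for all real $k$ and all $p$ on the mass shell. The exponentials
are linearly independent over the polynomials there, so each term would vanish
separately. Take the third term at $k=-p$, with the same real $\xi$ in both
factors. Then $\langle O_p(x)^\dagger O_p(0)\rangle=0$ for all spacelike $x$,
and hence for all $x$. The Proca Fock space has positive metric, so
$O_p|0\rangle=0$. This says that every annihilation operator annihilates
$O_0|0\rangle$, contrary to the assumption. Eqs.~(\ref{chi}) and (\ref{norm})
now prove (I).

For a bilinear field the same cut appears already in the two-point function.
For example, take
$F\tilde F=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}\cdot F_{\rho\sigma}$
and put $\Lambda=(K^2-m^2-\tau)^2-4m^2\tau$. The summed square of the amplitude
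is $8n\Lambda$ and the phase-space factor is $\Lambda^{1/2}/16\pi^2K^2$. The
spectral density in the window $m^2<K^2<4m^2$ is thus, at leading order,
\begin{equation}
\varrho(K^2)=-\frac{nh}{48\pi^2K^2}\int_0^{(\sqrt{K^2}-m)^2}\!d\tau\,
\frac{\tau\,\Lambda^{3/2}}{(\tau-m^2)^2}.
\end{equation}

We turn to the nonperturbative question. The states just found have energies of
order $m$, where confinement might invalidate the calculation. We therefore
look for negative norms at short distances. Assign dimension one to
$A,c,\bar c$ and dimension two to $b$, and count $m^2$ as a field of dimension
two. The action is invariant under constant shifts of $b$ and under the
modified BRST transformation \cite{cf}
\begin{equation}
sA_\mu=D_\mu c,\qquad sc=-\tfrac12g\,c\times c,\qquad s\bar c=b,\qquad sb=m^2c .
\end{equation}
We call a local polynomial {\it invariant} if it is a colour singlet of ghost
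number zero which respects both symmetries, up to the field equations. Terms
which vanish by the field equations are dropped, as they do not contribute at
distinct points. By the Ward identities, renormalization and operator products
lead from invariant fields to invariant fields. Let $[O]_\kappa$ denote a field
renormalized at the scale $\kappa$. Our hypothesis is the following.

(H) {\it The exact Schwinger functions of the composite fields exist at
distinct points and have the short-distance structure of perturbation theory.
That is, for $D\le4$, some $\delta>0$ and $r=|x|=1/\kappa\to0$,}
\begin{equation}
r^{d_1+d_2}[O_1]_\kappa(y+x)\,[O_2]_\kappa(y)
=\sum_{d_j\le D}r^{d_j}\,C_j\big(x/r,g(\kappa)\big)\,[O_j]_\kappa(y)
+O(r^{D+\delta}),
\label{OPE}
\end{equation}
{\it where the $d$'s are the dimensions. This holds inside Schwinger functions,
locally uniformly in the points, also when several pairs shrink together. The
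$C_j$ are real and $O(4)$ covariant. Both they and the anomalous dimensions obey
the selection rules of the Ward identities. The $C_j$ and the renormalization
group functions have their perturbation series as asymptotic expansions, and
$g(\kappa)\to0$ as $\kappa\to\infty$.}

Eq.~(\ref{OPE}) is Wilson's expansion. For its derivation in perturbation
theory see Ref.~\cite{ope}, and for its Ward identities in Yang-Mills theory
see Ref.~\cite{fh}. Beyond perturbation theory it is an assumption, of the kind
on which the QCD sum rules are based \cite{svz}. It places no condition on the
spectrum, on the strength of the coupling at low energy, or on the expectation
values $\langle[O_j]\rangle$. We call a function {\it slowly varying} if it and
its inverse grow more slowly than every positive power of $\kappa$. By the
renormalization group, $m^2(\kappa)$ is slowly varying. Likewise, the
coefficients which express a fixed field through the $[O_j]_\kappa$ grow more
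slowly than every power. Such factors cannot compete with the remainder in
Eq.~(\ref{OPE}).

Two invariant fields will be needed. With braces denoting the symmetric
traceless part, they are
\begin{align}
t_{\mu\nu}&=F_{\rho\{\mu}\cdot F_{|\rho|\nu\}},\qquad Y_{\mu\nu}=W_{\{\mu\nu\}},
\nonumber\\
W_{\mu\nu}&=m^2A_\mu\cdot A_\nu
-s\,(\partial_\mu\bar c\cdot A_\nu+\partial_\nu\bar c\cdot A_\mu).
\label{tY}
\end{align}
The equation $sW_{\mu\nu}=0$ follows from $s^2A=0$, $s^2\bar c=m^2c$ and
$s(A_\mu\cdot A_\nu)=A_\mu\cdot\partial_\nu c+A_\nu\cdot\partial_\mu c$. The
sum $T=t+Y$ is the traceless part of the energy-momentum tensor.

We call a real invariant tensor $O$ of definite dimension {\it regular} if, at
$m=0$ and modulo BRST variations,
\begin{equation}
O=\zeta(\kappa)\big([G]_\kappa+o(1)\big).
\label{reg}
\end{equation}
Here $\zeta$ is slowly varying, and $o(1)$ stands for fields renormalized at
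$\kappa$ whose coefficients tend to zero. The tensor $G$ is to be a
gauge-invariant homogeneous polynomial in $F$ and its covariant derivatives,
whose free massless limit changes when a constant is added to $F^a_{\mu\nu}$.
Both $F^2$ and $F\tilde F$, renormalized at any fixed scale, are regular,
because each is the only gauge-invariant field of its dimension and tensor
type. The main result can now be stated.

(II) {\it Assume} (H). {\it Let $O$ be a regular field, or a nonzero real
combination of the renormalized tensors $t$ and $Y$. Then Eq.}~(\ref{RP})
{\it fails for some $B$ of degree at most four in $O$. In particular, it fails
for $F^2$ alone, for $F\tilde F$ alone, and for the energy-momentum tensor
alone.}

The proof consists in showing that $Y$ has a negative norm and that products of
$O$ necessarily generate $Y$.

We begin by listing the invariant fields of low dimension. In the massless
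theory, a BRST-invariant local polynomial of ghost number zero is, up to the
field equations, a gauge-invariant polynomial plus a BRST variation $sX$. The
variations mix only among themselves under renormalization \cite{jl}. In
dimension two or less there is no nonconstant gauge-invariant field and no
colour singlet $X$. Thus the only invariant fields of these dimensions are $1$
and $m^2$. A tensor of rank two has even dimension, so the symmetric traceless
invariant fields start at dimension four. There the gauge-invariant part is a
multiple of $t$, and the candidates for $X$ are
\begin{equation}
\partial_{\{\mu}\bar c\cdot A_{\nu\}},\qquad
\bar c\cdot\partial_{\{\mu}A_{\nu\}},\qquad
d^{abc}\,\bar c^{\,a}A^b_{\{\mu}A^c_{\nu\}} ,
\end{equation}
where $d^{abc}$ is the symmetric invariant tensor, if the algebra has one.
Under a shift of $b$, the variations of the last two change by multiples of
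$\partial_{\{\mu}A^a_{\nu\}}$ and $d^{abc}A^b_{\{\mu}A^c_{\nu\}}$. No
combination of these vanishes by the field equations, so only the first
candidate survives. Now restore the mass and subtract suitable multiples of $t$
and $Y$. What is left is $m^2$ times an invariant traceless tensor of dimension
two, which is zero. Therefore $t$ and $Y$ span the invariant symmetric
traceless tensors of rank two and dimension at most four.

Next we need their mixing. It is independent of $m$, and so may be taken from
the massless theory. There $T$ is finite \cite{fmw}, and the BRST variation $Y$
is renormalized multiplicatively. The mixing is known \cite{mix}, but one graph
suffices to find the coefficient that we need. For a complex null vector $z$,
the quadratic part of $\int z_\mu z_\nu t_{\mu\nu}$ is $A_\mu V_{\mu\nu}A_\nu$,
with the transverse kernel
\begin{equation}
V_{\mu\nu}(k)=(zk)^2\delta_{\mu\nu}-(zk)(k_\mu z_\nu+z_\mu k_\nu)+k^2z_\mu z_\nu .
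\end{equation}
Joining the two vector lines to a ghost line of momentum $p$ gives
\begin{equation}
2g^2C_A\int\frac{d^4k}{(2\pi)^4}
\frac{p_\mu V_{\mu\nu}(k)\,p_\nu}{(k^2+m^2)^2(k+p)^2}
\simeq h\,(zp)^2\int\frac{dk^2}{k^2}
\end{equation}
at large $k$, since the angular average of $pVp$ is $\frac12k^2(zp)^2$. The
two-ghost vertex of $z_\mu z_\nu Y_{\mu\nu}$ is $2(zp)^2$. No field-equation
term of this spin and dimension has such a vertex. It follows that
\begin{equation}
\kappa^2\frac{d}{d\kappa^2}[t]_\kappa=-\kappa^2\frac{d}{d\kappa^2}[Y]_\kappa
=\big(\tfrac12h+O(h^2)\big)[Y]_\kappa .
\end{equation}
Using $\kappa^2dh/d\kappa^2=-\frac{11}{3}h^2+O(h^3)$, we obtain
\begin{equation}
[Y]_\kappa=\lambda(\kappa)\hat Y,\qquad
[t]_\kappa=T-\lambda(\kappa)\hat Y,\qquad
\lambda=h^{3/22}\big(1+o(1)\big),
\label{RG}
\end{equation}
where $T$ and $\hat Y$ do not depend on $\kappa$. Since $\lambda\to0$, the full
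tensor $T$, including its ghost part, is the limit of the gauge-invariant
tensors $[t]_\kappa$.

Let us now compute the norm of $Y$. In the free theory,
\begin{equation}
W_{\mu\nu}=m^2U_\mu\cdot U_\nu-m^{-2}\partial_\mu b\cdot\partial_\nu b
+\partial_\mu\bar c\cdot\partial_\nu c+\partial_\nu\bar c\cdot\partial_\mu c .
\label{Wfree}
\end{equation}
Put $H_{\mu\nu}=-\partial_\mu\partial_\nu\Delta_0$. The field $b$ and the ghosts
contribute in the ratio $1:-2$, and Eq.~(\ref{prop}) gives the connected
function
\begin{equation}
\langle W_{\mu\nu}(x)W_{\rho\sigma}(0)\rangle
=n\,(P_{\mu\rho}P_{\nu\sigma}+P_{\mu\sigma}P_{\nu\rho}
-H_{\mu\rho}H_{\nu\sigma}-H_{\mu\sigma}H_{\nu\rho}).
\label{WW}
\end{equation}
From here on $x=(0,0,0,r)$. The expansion
$\Delta_m=1/(4\pi^2x^2)+(m^2/16\pi^2)(\ln m^2x^2+\text{const})+\dots$ gives
$P=H+m^2Q+O(m^4\ln mr)$, where
\begin{equation}
H=\frac{{\rm diag}(2,2,2,-6)}{4\pi^2r^4},\qquad
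Q=\frac{{\rm diag}(1,1,1,3)}{8\pi^2r^2}.
\label{HQ}
\end{equation}
Since $Y_{44}=\frac34W_{44}-\frac14(W_{11}+W_{22}+W_{33})$, the term of order
$m^2$ in its two-point function is
\begin{equation}
4nm^2\Big(\frac{3}{16}H_{11}Q_{11}+\frac{9}{16}H_{44}Q_{44}\Big)
=-\frac{39\,n\,m^2}{32\pi^4r^6}.
\label{free}
\end{equation}

In the exact theory we apply Eq.~(\ref{OPE}) with $D=2$. Only the fields $1$
and $m^2$ can occur. In particular, a condensate of $A^2$ or of $\bar cc$ does
not enter at this order. The coefficient of $1$ is that of the massless theory.
It vanishes by the Ward identity, because there $Y$ is a BRST variation and
$sY=0$. The coefficient of $m^2$ begins with Eq.~(\ref{free}). Hence, for
$\kappa=1/r$,
\begin{equation}
\lambda^2\,\langle\hat Y_{44}(x)\hat Y_{44}(0)\rangle
=-\frac{39\,n\,m^2(\kappa)}{32\pi^4r^6}\big(1+o(1)\big)+O(r^{-6+\delta}).
\label{neg}
\end{equation}
This is negative for small $r$. The component $\hat Y_{44}$ carries no sign
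under $\Theta$. Placing the two points symmetrically about the plane $x_4=0$,
we see that $\hat Y$ violates Eq.~(\ref{RP}).

To extract $\hat Y$ from products of $O$, we average over rotations. Let $B$ be
a product of two fields at distance $r$, one of them at $y$. Let $B^R$ be its
image under a transformation $R\in O(4)$ about $y$. For a real symmetric
traceless matrix $e$, define
\begin{equation}
\bar B_{\mu\nu}(y)=9\int_{O(4)}dR\,(ReR^T)_{\mu\nu}\,B^R ,
\label{avg}
\end{equation}
with normalized Haar measure. By Schur orthogonality, this removes from
Eq.~(\ref{OPE}) everything except the symmetric traceless tensors of rank two.
A term $e'_{\rho\sigma}X_{\rho\sigma}$ of this kind becomes
${\rm tr}(ee')X_{\mu\nu}$. Up to dimension four, only $t$ and $Y$ remain. The
average contains the reflections, so $\Theta$ acts on $\bar B_{\mu\nu}$ as on a
real tensor field. Consequently, if $O$ obeys Eq.~(\ref{RP}), so does any field
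which is a limit for $r\to0$ of real combinations of such averages.

Suppose first that $O$ is regular, of dimension $d$. Let $B$ be the product of
one of its components with the mirror image of that component, and take
$e={\rm diag}(-\frac14,-\frac14,-\frac14,\frac34)$. Then, for some $\delta'>0$,
\begin{equation}
r^{2d-4}\bar B=\alpha[t]_\kappa+\beta[Y]_\kappa+O(r^{\delta'})
=\alpha T+(\beta-\alpha)\lambda\hat Y+O(r^{\delta'}).
\label{step1}
\end{equation}
The coefficient $\alpha$ can be computed at $m=0$. There the product of a BRST
variation with an invariant field expands in BRST variations, and $t$ is not
one of these. Eq.~(\ref{reg}) thus gives $\alpha=\zeta^2(\alpha_0+o(1))$, where
$\alpha_0$ is the coefficient for $G$ in the free massless theory.

To evaluate $\alpha_0$, label the components $F^a_{\mu\nu}$, $\mu<\nu$, by $I$.
Put $\epsilon_I=-1$ if $\nu=4$ and $\epsilon_I=1$ otherwise. Since $G$ is
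homogeneous, the terms of dimension four in $(\Theta G)G$ leave one
undifferentiated $F$ uncontracted in each factor. They are
\begin{equation}
\sum_{I,J}\epsilon_I\,\Gamma_{IJ}F_IF_J,\qquad
\Gamma_{IJ}=\Big\langle\Big(\Theta\frac{\partial G}{\partial F_I}\Big)
\frac{\partial G}{\partial F_J}\Big\rangle .
\end{equation}
The group $O(4)$ acts orthogonally on the $F_I$, and
$t_{44}=-\frac12\sum_I\epsilon_IF_I^2$. Projecting on $t_{44}$ shows that
$\alpha_0$ is a nonzero multiple of $r^{2d-4}\sum_I\Gamma_{II}$. Each
$\Gamma_{II}$ is a squared norm in the free Maxwell theory. By regularity, at
least one of them is positive for a suitable component of $G$. So
$\alpha_0\ne0$, and $\alpha$ is slowly varying.

Divide Eq.~(\ref{step1}) by the length of the vector
$(\alpha,(\beta-\alpha)\lambda)$, which is at least $|\alpha|$. The remainder
still tends to zero. Along some sequence $r\to0$ the resulting unit vectors
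converge, and we obtain a field
\begin{equation}
Z=uT+v\hat Y,\qquad (u,v)\ne(0,0),
\end{equation}
which obeys Eq.~(\ref{RP}) if $O$ does. In the second case of (II), $O$ is
itself of this form.

If $u=0$, Eq.~(\ref{neg}) completes the proof. Otherwise we may take $u=1$, and
Eq.~(\ref{RG}) gives
\begin{equation}
Z=[t]_\kappa+w\,[Y]_\kappa,\qquad w=1+v/\lambda(\kappa).
\label{w}
\end{equation}
Either $w=1$ or $|w|\to\infty$. In both cases $hw^2=O(h^{8/11})$ tends to zero.
Consider the two products
\begin{equation}
B_1=Z_{12}(x)Z_{23}(0),\qquad B_2=Z_{14}(x)Z_{43}(0).
\end{equation}
In the free theory their nonconstant terms of dimension four come from single
contractions. At leading power, different components of $F$ are uncorrelated
along the axis, and
$\langle F_{\mu\nu}(x)F_{\mu\nu}(0)\rangle=H_{\mu\mu}+H_{\nu\nu}$, without
summation. In units of $1/4\pi^2r^4$ this equals $4$ for $F_{ij}$ and $-4$ for
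$F_{i4}$. The components which occur are
\begin{align}
t_{12}&=F_{13}\cdot F_{23}+F_{14}\cdot F_{24}, &
t_{23}&=F_{12}\cdot F_{13}+F_{24}\cdot F_{34},\nonumber\\
t_{14}&=-F_{12}\cdot F_{24}-F_{13}\cdot F_{34}, &
t_{43}&=F_{13}\cdot F_{14}+F_{23}\cdot F_{24},
\end{align}
together with $t_{13}=-F_{12}\cdot F_{23}+F_{14}\cdot F_{34}$. Thus both
$t_{12}t_{23}$ and $t_{14}t_{43}$ give $-4t_{13}$ in these units. By
Eqs.~(\ref{prop}) and (\ref{Wfree}), $Y_{12}Y_{23}$ gives $H_{22}Y_{13}$ and
$Y_{14}Y_{43}$ gives $H_{44}Y_{13}$. The difference $P-H$ adds only the
dimension-six field $m^2U\cdot m^2U$, where $m^2U=m^2A-\partial b$. A
contraction between $t$ and $Y$ leaves $F\cdot m^2U$, which has dimension five.
The loop corrections to the coefficients of $t$ and $Y$ are $O(hw^2)=o(1)$.

We apply Eq.~(\ref{avg}) with $e_{13}=e_{31}=1$ and all other entries zero.
Using Eq.~(\ref{HQ}), we find
\begin{equation}
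4\pi^2r^4\begin{pmatrix}\bar B_1\\ \bar B_2\end{pmatrix}
=\left[\begin{pmatrix}-4&2w^2\\-4&-6w^2\end{pmatrix}+o(1)\right]
\begin{pmatrix}[t]_\kappa\\ {}[Y]_\kappa\end{pmatrix}+O(r^{\delta'}).
\label{matrix}
\end{equation}
The matrix in square brackets is real, and its determinant is
$32w^2(1+o(1))$. For small $r$ it therefore has a bounded inverse. Multiply
Eq.~(\ref{matrix}) by this inverse and divide the second row by the slowly
varying factor $\lambda$. This exhibits $\hat Y$ as the limit of real
combinations of $\bar B_1$ and $\bar B_2$. These are quadratic in $Z$, and $Z$
is a limit of expressions at most quadratic in $O$. If Eq.~(\ref{RP}) held for
all $B$ of degree at most four in $O$, it would hold for $B=\hat Y_{44}$. This
contradicts Eq.~(\ref{neg}), and (II) is proved.

The argument correctly spares the two neighbouring theories which are unitary.
For $m=0$, the leading term of Eq.~(\ref{neg}) is absent and $Y$ is a null
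field. For an Abelian algebra, $\lambda$ is constant, so that $w=0$ is allowed
in Eq.~(\ref{w}) and $Y$ is never generated. In the massive non-Abelian theory,
the mass gives the null field a negative norm, and the anomalous dimension in
Eq.~(\ref{RG}) prevents this field from being left out. The first of these
effects is analogous to the negative norms of evanescent operators in
noninteger dimension \cite{hrv}.

Finally, let us state the scope of the results. Result (I) needs nothing beyond
renormalized perturbation theory. Result (II) is conditional on (H); no
nonperturbative construction of the theory is claimed. Neither result affects
the use of Eq.~(\ref{L}) as an approximation to the infrared correlation
functions of the massless theory \cite{tw,review}. What they exclude is its
interpretation as a unitary theory in its own right. In any realization of
Eq.~(\ref{L}) which satisfies (H), no state space with nonnegative metric and
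energy can contain the vacuum and admit $F^2$, $F\tilde F$ or the
energy-momentum tensor as an observable.

\begin{thebibliography}{99}

\bibitem{su} J.-C. Su, ``Quantization of massive non-Abelian gauge fields in
the Hamiltonian path integral formalism,'' arXiv:hep-th/9805196.

\bibitem{cf} G. Curci and R. Ferrari, Nuovo Cim. A {\bf 32}, 151 (1976);
{\bf 35}, 1 (1976).

\bibitem{deboer} J. de Boer, K. Skenderis, P. van Nieuwenhuizen and A. Waldron,
Phys. Lett. B {\bf 367}, 175 (1996), arXiv:hep-th/9510167.

\bibitem{ojima} I. Ojima, Z. Phys. C {\bf 13}, 173 (1982).

\bibitem{kondo} K.-I. Kondo, K. Suzuki, H. Fukamachi, S. Nishino and
T. Shinohara, Phys. Rev. D {\bf 87}, 025017 (2013); arXiv:1301.2480.

\bibitem{dudal} D. Dudal {\it et al.}, ``Some remarks on the spectral functions
of the Abelian Higgs model,'' arXiv:1905.10422.

\bibitem{tw} M. Tissier and N. Wschebor, Phys. Rev. D {\bf 84}, 045018 (2011).

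\bibitem{review} M. Pel\'aez, U. Reinosa, J. Serreau, M. Tissier and
N. Wschebor, ``A window on infrared QCD with small expansion parameters,''
arXiv:2106.04526, Sec.~IV~C.

\bibitem{os} K. Osterwalder and R. Schrader, Commun. Math. Phys. {\bf 31}, 83
(1973).

\bibitem{half} M. Veltman, Nucl. Phys. B {\bf 7}, 637 (1968); A. A. Slavnov and
L. D. Faddeev, Theor. Math. Phys. {\bf 3}, 312 (1970); D. G. Boulware, Ann.
Phys. {\bf 56}, 140 (1970).

\bibitem{wightman} A. Ostendorf, Ann. Inst. H. Poincar\'e A {\bf 40}, 273
(1984); O. Steinmann, Commun. Math. Phys. {\bf 152}, 627 (1993).

\bibitem{ope} K. G. Wilson, Phys. Rev. {\bf 179}, 1499 (1969); W. Zimmermann,
Ann. Phys. {\bf 77}, 570 (1973); F. V. Tkachov, Phys. Lett. B {\bf 124}, 212
(1983).

\bibitem{fh} M. B. Fr\"ob and J. Holland, arXiv:1603.08012.

\bibitem{svz} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B
{\bf 147}, 385 (1979).

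\bibitem{jl} S. D. Joglekar and B. W. Lee, Ann. Phys. {\bf 97}, 160 (1976);
M. Henneaux, Phys. Lett. B {\bf 313}, 35 (1993); G. Barnich, F. Brandt and
M. Henneaux, Phys. Rep. {\bf 338}, 439 (2000).

\bibitem{fmw} D. Z. Freedman, I. J. Muzinich and E. J. Weinberg, Ann. Phys.
{\bf 87}, 95 (1974).

\bibitem{mix} R. Hamberg and W. L. van Neerven, Nucl. Phys. B {\bf 379}, 143
(1992); J. C. Collins and R. J. Scalise, arXiv:hep-ph/9403231;
G. Panagopoulos, H. Panagopoulos and G. Spanoudes, arXiv:2010.02062.

\bibitem{hrv} M. Hogervorst, S. Rychkov and B. C. van Rees, Phys. Rev. D
{\bf 93}, 125025 (2016).

\end{thebibliography}

\end{document}
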